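# Canonical forms and osculating varieties of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for $k\ge 1$ and $s\ge 2$, a general form of degree $d$ in $n+1$ variables never has exactly one expression $L_1^{d-k}F_1+\dots+L_s^{d-k}F_s$, with $L_i$ linear and $F_i$ of degree $k$. Together with the theorem of Galuppi and Mella for $k=0$, this lists all canonical forms of this shape, for all $k,n,d$. The proof needs no conjecture on the postulation of fat points. We also treat summands of different orders, with a complete classification for binary and ternary forms.

## 0. Introduction.

Let $f$ be a general form of degree $d$ in $R=\mathbb C[x_0,\dots,x_n]$, and consider its expressions
$$f=L_1^{d-k}F_1+\dots+L_s^{d-k}F_s,\qquad L_i\in R_1,\quad F_i\in R_k. \tag{$*$}$$
The classical theory of canonical forms (see [W], [IK]) asks when $(*)$ exists and when it is unique. Existence depends on the dimensions of the secant varieties of the $k$-th osculating variety of the Veronese variety. These are studied in [BCGI] and are known for $k=0$ and $k=1$ ([AH], [AV]). In general they involve the open problem of the postulation of fat points.

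For $k=0$ and $s\ge2$, the expression is unique for binary forms of odd degree, ternary quintics and quaternary cubics. These cases go back to Sylvester and Hilbert. Mella [M] and Galuppi–Mella [GM] proved that there are no others, using the Alexander–Hirschowitz theorem. Uniqueness results for special forms, with fewer summands than a general form needs, can be found in [COV], [BB] and [BMT].

Here we settle the uniqueness question for general forms and every $k\geq 1$: *if $s\ge2$, the expression $(*)$ is never unique* (Theorem 3.5). We do not determine which of the secant varieties are defective, and the proof does not need to. We use the lower order terms of the $F_i$ to build one form with two decompositions, supported on two unrelated sets of points. This only requires an upper bound for the dimension of a system with fat base points. The bound comes from a variant of the stationarity argument of Ådlandsvik [Å], Nenashev [N] and Blomenhofer–Casarotti [BC].

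## 1. Preliminaries.

**1.1. Notation.**

**i)** We work over $\mathbb C$, with $n\ge1$, and put $N_j:=\dim R_j=\binom{n+j}{n}$.

**ii)** For $P=[L]\in\mathbb P^n=\mathbb P(R_1)$ and $0\le j\le d$, put $O_j(P):=L^{d-j}R_j\subset R_d$. This space has dimension $N_j$. It is the cone over the $j$-th osculating space of the Veronese variety at $[L^d]$.

**iii)** We identify $R_d^*$ with the space $S_d$ of forms of degree $d$ on $\mathbb P^n$. By apolarity, $O_j(P)^\perp$ consists of the forms with multiplicity at least $j+1$ at $P$ (see [IK]).

**iv)** A point at which the differential of a map is invertible is called *regular*.

**1.2. Definition.** Let $\mathbf k=(k_1,\dots,k_t)$, with $0\le k_i<d$. A *decomposition of type* $\mathbf k$ of $f\in R_d$ consists of distinct points $P_1,\dots,P_t$ and forms $f_i\in O_{k_i}(P_i)$ with $f=\sum f_i$. We call $k_i$ the *order* of the $i$-th summand. We identify decompositions that differ by a permutation of summands of the same order.

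These are the generalized additive decompositions of [IK]. They are parametrized by a smooth irreducible variety $E$ of dimension $\sum_i(N_{k_i}+n)$, with a sum map $\Phi:E\to R_d$.

The type is *finite* if $\Phi$ is dominant and $\dim E=N_d$. A general form then has exactly $\deg\Phi$ decompositions. For every other type, a general form has either none or infinitely many. The type is *canonical* if it is finite and $\deg\Phi=1$.

**1.3. Remark.** For $P=[L]$ and $f=L^{d-k}F$, put
$$W(P,f):=\langle L^{d-k}R_k,\ L^{d-k-1}FR_1\rangle .$$
Differentiating the sum shows that the image of $d\Phi$ at a decomposition is $\sum_i W(P_i,f_i)$. This is Terracini's Lemma in the form used in [BCGI]. We need two properties, both clear from the formula:

a) $O_k(P)\subset W(P,f)\subset O_{k+1}(P)$.

b) If $k\ge1$, $c\in\mathbb C\setminus\{0\}$ and $g\in O_{k-1}(P)$, then $W(P,cf+g)=W(P,f)$.

**1.4. Lemma.** *Let $\Psi:X\to V$ be a dominant morphism from a smooth irreducible variety to a vector space of the same dimension.*

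*a) If a fibre contains $m$ regular points, then $\deg\Psi\ge m$.*

*b) If a fibre contains a regular point $e$ and another point $e'$, then $\deg\Psi\ge2$.*

**Proof.** Part a) follows from the inverse function theorem.

For b), choose disjoint Euclidean neighbourhoods $U$ of $e$ and $U'$ of $e'$. Since $\Psi(U)$ contains a neighbourhood of $\Psi(e)$, we can shrink $U'$ so that $\Psi(U')\subset\Psi(U)$. The set $\Psi(U')$ is Zariski dense in $V$, and each of its points has at least two preimages. ∎

**1.5. Notation.** Let $\mathbf k$ be a finite type, and let $k$ be an order that occurs in it exactly $s\geq 1$ times. Then $E$ is open in $E'\times E''$, where $E'$ parametrizes the $s$ summands of order $k$ and $E''$ parametrizes the others. Let $\Phi'$ and $\Phi''$ be the two sum maps.

Fix a general $y\in E''$ and let $Y\subset R_d$ be the image of $d\Phi''_y$. If there are no other summands, then $Y=0$. Define
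$$\Psi:E'\longrightarrow R_d/Y,\qquad e\longmapsto\Phi'(e)\bmod Y .$$

The next lemma is the usual reduction by tangential projection; compare [M, Theorem 2.1].

**1.6. Lemma.** *The map $\Psi$ is dominant, $\dim R_d/Y=s(N_k+n)$, and $\deg\Phi\ge\deg\Psi$. Moreover, for general $P_1,\dots,P_s$, the spaces $O_k(P_i)$ are linearly independent modulo $Y$.*

**Proof.** At a general point of $E$ the differential $d\Phi$ is invertible. Hence $d\Phi''_y$ is injective, and $d\Psi$ is invertible at a general point of $E'$. This gives the dominance and the dimension. It also gives the last assertion, because $\Psi$ is linear in the $f_i$.

Let $m=\deg\Psi$ and take a general $w\in R_d$. The fibre of $\Psi$ over the class of $w$ consists of regular points $e_1,\dots,e_m$, whose supports avoid that of $y$. Choose a local parametrization $v\mapsto y(v)$ of $E''$, with $v\in Y$, such that $\Phi''(y(v))=\Phi''(y)+v+O(|v|^2)$. The map
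$$\Theta_\varepsilon(v,e):=\varepsilon^{-1}\big(\Phi''(y(\varepsilon v))-\Phi''(y)\big)+\Phi'(e)$$
extends holomorphically to $\varepsilon=0$, with $\Theta_0(v,e)=v+\Phi'(e)$.

The equation $\Theta_0=w$ has the $m$ regular solutions $(w-\Phi'(e_j),e_j)$. So $\Theta_\varepsilon=w$ has $m$ regular solutions $(v,e)$ for small $\varepsilon\ne0$. Let $\varepsilon e$ denote $e$ with all its summands multiplied by $\varepsilon$. Then the pairs $(\varepsilon e,y(\varepsilon v))$ are $m$ regular points of $\Phi$ over $\Phi''(y)+\varepsilon w$, and Lemma 1.4 a) applies. ∎

## 2. Fat points and a second decomposition.

**2.1. Notation.** In this section $\mathbf k$ is a finite type. Its *largest* order is $k\ge2$, which occurs $s$ times, and $Y$, $\Psi$ are as in 1.5.

For $a,b\ge0$, let $A$ and $B$ be general sets of $a$ and $b$ points of $\mathbb P^n$. Put
$$\Sigma(a,b):=\Big(Y+\sum_{P\in A}O_k(P)+\sum_{P\in B}O_{k-1}(P)\Big)^{\perp}\subset S_d .$$
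This is the system of forms in $Y^\perp$ with multiplicity at least $k+1$ on $A$ and at least $k$ on $B$. Lemma 1.6 gives
$$\dim\Sigma(s,0)=ns .$$
Finally, put
$$\kappa(a,b):=\dim\Sigma(a,b)-\dim\Sigma(a,b+1).$$
This is the number of conditions that a general $k$-fat point imposes on $\Sigma(a,b)$. It vanishes only if $\Sigma(a,b)=0$.

We first reduce the problem to an inequality.

**2.2. Proposition.** *If $\dim\Sigma(s,s)<s$, then $\deg\Psi\ge2$.*

**Proof.** Choose general points $P_1,\dots,P_s,P_1',\dots,P_s'$ and general forms $f_i\in O_k(P_i)$. Then $(P_i,f_i)_i$ is a regular point of $\Psi$. Put
$$U:=Y+\sum_i O_k(P_i')+\sum_iO_{k-1}(P_i).$$
Since $\dim R_d/U=\dim\Sigma(s,s)<s$, the classes of $f_1,\dots,f_s$ in $R_d/U$ are linearly dependent.

Let $J$ be the set of indices $i$ such that the class of $f_i$ lies in the span of the other classes. It is not empty. It is defined by rank conditions, so it is the same for all general choices of the data. The space of data is irreducible, and permuting the pairs $(P_i,f_i)$ preserves it and does not change $U$. Hence $J$ is invariant under all permutations, and $J=\{1,\dots,s\}$.

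A general linear relation among the classes therefore has all its coefficients $c_i$ different from zero. So there are $g_i\in O_{k-1}(P_i)$ and $f_i'\in O_k(P_i')$ with
$$\sum_i(c_if_i+g_i)\equiv\sum_i f_i'\pmod Y .$$
By Remark 1.3 b), the point $(P_i,c_if_i+g_i)_i$ is again regular for $\Psi$. The point $(P_i',f_i')_i$ is a different point of the same fibre. Lemma 1.4 b) concludes the proof. ∎

The system $\Sigma(s,0)$ has dimension $ns$. So it is enough to show that $s$ further $k$-fat points impose on it more than $n-1$ conditions each, on average. We will prove that $\Sigma(a,b)$ is small whenever a $k$-fat point imposes at most $n$ conditions on it.

The next lemma rests on the classical fact that fundamental forms are closed under differentiation (see [GH]).

**2.3. Lemma.** *Let $\Sigma\subset S_d$ be a linear system and let $x\in\mathbb P^n$ be general. Let $h_j$ be the number of conditions imposed on $\Sigma$ by the fat point $(j+1)x$. For $k\ge2$ we have:*

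*a) $h_k\le h_{k-1}\,(k+h_{k-1}-1)/k$.*

*b) If some nonzero element of $\Sigma$ has multiplicity at least $k$ at $x$, then $h_{k-1}\ge k$.*

**Proof.** We may assume $\Sigma\neq0$. Work in an affine chart, and let $\Sigma_j(x)$ be the subsystem with multiplicity at least $j$ at $x$. Let $H_j\subset\mathbb C[u_1,\dots,u_n]_j$ be the space of the degree $j$ terms of $G(x+u)$, for $G\in\Sigma_j(x)$. Then $h_j=\sum_{i\le j}\dim H_i$.

Near a general point the spaces $\Sigma_j(x)$ form a vector bundle. Let $G_x$ be a local section, and write $G_x(x+u)=g_x(u)+O(|u|^{j+1})$. Differentiating with respect to $x_i$ gives
$$(\partial_{x_i}G_x)(x+u)=-\partial_{u_i}g_x(u)+O(|u|^{j}).$$
Since $\partial_{x_i}G_x\in\Sigma$, we obtain $\partial_{u_i}H_j\subset H_{j-1}$. In particular, $H_j\ne0$ implies $H_i\ne0$ for all $i\le j$. This proves b).

Let $c=\dim H_1$. Since $k\geq2$, we have $c\le h_{k-1}-1$. All derivatives of order $j-1$ of an element of $H_j$ lie in $H_1$. So, after a linear change of coordinates, every $H_j$ lies in $\mathbb C[u_1,\dots,u_c]$.

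Fix a monomial order, and let $B_j$ be the set of exponents of the leading monomials of $H_j$. If $\alpha\in B_{j+1}$ and $\alpha_i>0$, then lowering $\alpha_i$ by one gives an element of $B_j$. Hence
$$(j+1)|B_{j+1}|=\sum_{\alpha\in B_{j+1}}\sum_{i=1}^c\alpha_i\ \le\ \sum_{\beta\in B_j}\sum_{i=1}^c(\beta_i+1)=(j+c)|B_j| .$$
Summing over $0\le j\le k-1$ gives $k\dim H_k\le c\,h_{k-1}$, and a) follows. ∎

We now come to the stationarity argument. In this version the added point has multiplicity $k+1$, while the conditions are counted at a point of multiplicity $k$.

**2.4. Lemma.** *If $1\le\kappa(a,b)\le n$, then $\kappa(a+1,b)<\kappa(a,b)$.*

**Proof.** Clearly $\kappa(a+1,b)\le\kappa(a,b)$. Suppose that equality holds. For general $y,A,B$ and a general point $x$, the space
$$K:=O_{k-1}(x)\cap\Big(Y+\sum_{P\in A}O_k(P)+\sum_{P\in B}O_{k-1}(P)\Big)$$
has dimension $N_{k-1}-\kappa(a,b)$. It is nonzero, since $N_{k-1}\ge n+1$.

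We claim that $K$ depends only on $x$. The sum in brackets has three kinds of terms: the spaces $W(P_j,f_j)$ of the summands of $y$, the spaces $O_k(P)$, and the spaces $O_{k-1}(P)$. The summands of $y$ have order less than $k$. So, by Remark 1.3 a), a term of any kind with support $z$ is contained in $O_k(z)$.

Choose one term, and a new general term of the same kind and order, with support $z$. Adding $O_k(z)$ to the sum does not change $K$, because $\kappa(a+1,b)=\kappa(a,b)$. Hence adding the new term does not change $K$ either. Now delete the chosen term. The intersection that results is contained in $K$. It has the same dimension as $K$, since it again comes from general data. So it equals $K$. Replacing the terms one at a time proves the claim.

We obtain a rational map $x\mapsto K(x)$ to a Grassmannian, which commutes with $GL(R_1)$. This group is transitive on $\mathbb P^n$, so the map is defined everywhere, and $K(x)$ is stable under the stabilizer of $x=[L]$.

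A Borel subgroup that fixes $x$ has an eigenvector in $K(x)$. Its only stable line in $R_d$ is $\mathbb C L^d$, so $L^d\in K(x)$. Thus every element of $\Sigma(a,b)$ vanishes at a general point. Then $\Sigma(a,b)=0$, which contradicts $\kappa(a,b)\ge1$. ∎

**2.5. Corollary.** *If $\kappa(a,b)\le r\le n$, then*
$$\dim\Sigma(a,b)\le\sum_{j=1}^r j\,w_j,\qquad\text{where}\quad w_j:=\frac{k+j-1}{k}.$$

**Proof.** We use induction on $r$. If $\kappa(a,b)=0$, the system is zero. Otherwise put $j=\kappa(a,b)$. Lemma 2.3 a) gives
$$\dim\Sigma(a,b)\le j\,w_j+\dim\Sigma(a+1,b),$$
and Lemma 2.4 gives $\kappa(a+1,b)\le j-1$. ∎

**2.6. Proposition.** *Put*
$$\Delta(k,n):=\frac{n(n+1)(n+3k-1)}{6k}.$$
*If $k\ge n$, or if $2s>\Delta(k,n)$, then $\dim\Sigma(s,s)<s$.*

**Proof.** For $i\ge1$ put $\kappa_i:=\kappa(s,i-1)$. Then
$$\dim\Sigma(s,s)=ns-\sum_{i=1}^s\kappa_i .$$
We may assume $\Sigma(s,s)\ne0$, so that $\kappa_1,\dots,\kappa_s$ are positive.

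If $k\ge n$, Lemma 2.3 b) gives $\kappa_i\ge k\ge n$ for $i\le s$. This contradicts $\Sigma(s,s)\neq0$.

Now suppose $2s>\Delta(k,n)$. For $1\le j\le n$, let $m_j$ be the number of indices $i\ge1$ with $\kappa_i=j$. Given $r\le n$, let $i_0$ be the first index with $\kappa_{i_0}\le r$. By Corollary 2.5,
$$\sum_{j=1}^r j\,m_j\ \le\ \sum_{i\ge i_0}\kappa_i\ =\ \dim\Sigma(s,i_0-1)\ \le\ \sum_{j=1}^r j\,w_j .$$
The numbers $(n+1-j)/j$ are positive and decreasing for $1\leq j\leq n$. So summation by parts gives
$$\sum_{j=1}^n(n+1-j)\,m_j\ \le\ \sum_{j=1}^n(n+1-j)\,w_j\ =\ \binom{n+1}{2}+\frac1k\binom{n+1}{3}\ =\ \Delta(k,n).$$
Therefore $\sum_{i=1}^s\kappa_i\ge(n+1)s-\Delta(k,n)$, and
$$\dim\Sigma(s,s)\le\Delta(k,n)-s<s.\qquad∎$$

## 3. The classification and a conjecture.

We begin with summands of order one, where a symmetry replaces the argument of Section 2. Hernandez Gomez and Russo [HR] show that the tangent degree of an $n$-fold in $\mathbb P^{2n}$ is never one. After a tangential projection, their result already excludes uniqueness in this case. The following statement gives a bound that is exponential in the number of summands.

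**3.1. Proposition.** *If a finite type has exactly $s$ summands of order one, then a general form has at least $2^s$ decompositions of that type.*

**Proof.** We may assume $s\geq1$. By Lemma 1.6 it is enough to bound $\deg\Psi$, where $\Psi$ is defined by 1.5 with $k=1$.

Choose general points $P_i=[L_i]$, and complete each $L_i$ to a basis $L_i,M_{i1},\dots,M_{in}$ of $R_1$. For $u\in\mathbb C^n$, let $\nu_i(u)\in R_d/Y$ be the class of $(L_i+\sum_j u_jM_{ij})^d$. Write
$$\nu_i(u)=\nu_i(0)+\ell_i(u)+q_i(u)+O(|u|^3),$$
with $\ell_i$ linear and $q_i$ quadratic. In local coordinates $(a_i,u_i,\eta_i)\in\mathbb C\times\mathbb C^n\times\mathbb C^n$ on $E'$ we have
$$\Psi(a,u,\eta)=\sum_i\big(a_i\nu_i(u_i)+d\nu_i(u_i)\eta_i\big).$$

By Lemma 1.6 there is a splitting
$$R_d/Y=\bigoplus_i\mathbb C\,\nu_i(0)\ \oplus\ \bigoplus_i\ell_i(\mathbb C^n)\ \oplus\ Q,\qquad\dim Q=ns .$$
Let $\bar q_i$ be the component of $q_i$ in $Q$. The point $(a,0,\eta)$ is regular for $\Psi$ if and only if the linear map
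$$(\mathbb C^n)^s\longrightarrow Q,\qquad (v_i)\longmapsto\sum_i d\bar q_i(\eta_i)v_i \tag{1}$$
is invertible. Since the $P_i$ are general, this holds for general $\eta$.

Let $g_\varepsilon$ multiply the three parts of the splitting by $1,\varepsilon^{-1},\varepsilon^{-2}$. Put $\Psi_\varepsilon(a,u,\eta):=g_\varepsilon\Psi(a,\varepsilon u,\varepsilon\eta)$. This family extends holomorphically to $\varepsilon=0$, and
$$\Psi_0(a,u,\eta)=\Big((a_i),\ (a_iu_i+\eta_i),\ \sum_i\big(a_i\bar q_i(u_i)+d\bar q_i(u_i)\eta_i\big)\Big).$$
Where all $a_i\ne0$, we can use $b_i=a_iu_i+\eta_i$ as coordinates in place of the $u_i$. Then
$$\Psi_0=\Big((a_i),\ (b_i),\ \sum_i\frac{\bar q_i(b_i)-\bar q_i(\eta_i)}{a_i}\Big).$$

This expression is unchanged when any one $\eta_i$ changes sign. Take $a_i=1$, $b_i=0$ and $\eta$ general. The $2^s$ choices of signs give distinct points in one fibre of $\Psi_0$, and they are regular by (1).

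These points persist in a fibre of $\Psi_\varepsilon$ for small $\varepsilon\ne0$. In each of the resulting decompositions the $i$-th support point is close to $P_i$, so no two of them differ by a permutation. Lemma 1.4 a) gives $\deg\Psi\ge2^s$. ∎

**3.2. Remark.** The bound is sharp. Let $n=1$, let all $s$ summands have order $k$, and let $d=s(k+2)-1$. The decompositions of $f$ correspond to the squarefree $[G]\in\mathbb P(S_s)$ such that $f$ annihilates $G^{k+1}S_{s-1}$.

This condition defines a section of $\mathcal O(k+1)^{\oplus s}$ on $\mathbb P^s$, and these sections generate the bundle as $f$ varies. Hence a general $f$ has exactly $(k+1)^s$ decompositions.

We can now state the result for arbitrary types.

**3.3. Theorem.** *Let $\mathbf k$ be a canonical type in which not all orders are zero. Let $k$ be the largest order, and suppose that it occurs $s$ times. Then no summand has order one, and*
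$$2\le k\le n-1,\qquad s\le\frac{n(n+1)(n+3k-1)}{12k}.$$

**Proof.** Proposition 3.1 excludes summands of order one, so $k\ge2$. If $k\ge n$ or $2s>\Delta(k,n)$, then Propositions 2.6 and 2.2 give $\deg\Psi\ge2$. Lemma 1.6 then gives $\deg\Phi\ge2$, a contradiction. ∎

When all orders are equal, $s$ always exceeds the bound of Theorem 3.3.

**3.4. Lemma.** *Let $k\ge2$ and $d\ge2k+1$, and suppose that $s=N_d/(N_k+n)$ is an integer. Then $2s>\Delta(k,n)$.*

**Proof.** A) Let $k=2$, and put $M:=N_2+n=(n^2+5n+2)/2$.

We first show that $d\ne5$. We have
$$120N_5=(n+5)(2M+2)(2M+4),$$
so $M\mid N_5$ would imply $M\mid 8(n+5)$. Since $2M=n(n+5)+2$, the greatest common divisor of $M$ and $n+5$ divides $2$. Hence $M\mid16$, which forces $n=1$ or $n=2$. But then $(M,N_5)$ is $(4,6)$ or $(8,21)$, and $M\nmid N_5$.

So $d\ge6$. Using $2M<(n+2)(n+3)$ and $(n+4)(n+6)>15n$, we get
$$2s\ge\frac{2N_6}{M}>\frac{(n+1)(n+4)(n+5)(n+6)}{180}>\frac{n(n+1)(n+5)}{12}=\Delta(2,n).$$

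B) Let $k\ge3$. The number $\Delta(k,n)$ does not increase with $k$. The product
$$\frac{N_{2k+1}}{N_k}=\prod_{i=k+1}^{2k+1}\Big(1+\frac ni\Big)$$
does not decrease with $k$, because
$$\Big(1+\frac n{2k+2}\Big)\Big(1+\frac n{2k+3}\Big)-\Big(1+\frac n{k+1}\Big)=\frac{n(n-1)}{(2k+2)(2k+3)}\ge0 .$$
The ratio $N_k/(N_k+n)$ does not decrease either. Hence $s\ge N_7/(N_3+n)$, and it is enough to prove
$$\frac{2N_7}{N_3+n}>\Delta(3,n)=\frac{n(n+1)(n+8)}{18}.$$
This is equivalent to
$$3(n+2)(n+3)\cdots(n+7)>70\,n(n+8)(n^3+6n^2+17n+6).$$
The difference of the two sides is
$$3n^6+n^3(11n^2-95n+445)+5372n^2+20724n+15120 .$$
It is positive, since the quadratic in brackets has negative discriminant. ∎

**3.5. Theorem.** *Let $n\ge1$, $d>k\ge1$ and $s\ge2$. Suppose that a general form of degree $d$ in $n+1$ variables has an expression*
$$f=L_1^{d-k}F_1+\dots+L_s^{d-k}F_s .$$
*Then it has at least two such expressions, with different sets of summands. If $k=1$, it has at least $2^s$.*

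**Proof.** If $d\le2k$, then $O_k(P_1)\cap O_k(P_2)$ contains the nonzero space $L_1^{d-k}L_2^{d-k}R_{2k-d}$. So there are infinitely many expressions.

Let $d\ge2k+1$. A nonzero summand $L^{d-k}F$ now determines $[L]$. Thus different decompositions with nonzero summands, in the sense of 1.2, have different sets of summands. If the type $(k,\dots,k)$ is not finite, there are infinitely many decompositions.

Suppose that the type is finite, so that $s(N_k+n)=N_d$. For $k=1$ we apply Proposition 3.1. For $k\ge2$, Lemma 3.4 gives $2s>\Delta(k,n)$, and by Theorem 3.3 the type is not canonical. ∎

The theorem of Galuppi and Mella [GM, Theorem 1] states that, for $s\ge2$, a general form is uniquely a sum of $s$ powers of linear forms if and only if $(n,d,s)$ is $(1,2s-1,s)$, $(2,5,7)$ or $(3,3,5)$. Combining it with Theorems 3.5 and 3.3 gives the following classification.

**3.6. Corollary.**

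*a) Let $0\le k<d$ and $s\ge2$. A general form has a unique expression $(*)$ if and only if*
$$(k,n,d,s)=(0,1,2s-1,s),\quad(0,2,5,7)\quad\text{or}\quad(0,3,3,5).$$

*b) Let $n\le2$, and allow at least two summands of arbitrary orders. The only canonical types are the Waring decomposition of binary forms of odd degree and the decomposition of ternary quintics into seven fifth powers.*

**3.7. Remark.** Finite types do occur beyond binary forms, so Theorem 3.5 is not just a parameter count. For $k=1$ and $d\ge4$, the type is finite whenever $s(2n+1)=N_d$, by [AV]. For $k=n=2$, it is finite whenever $8s=N_d$, by [BF]; an example is $d=14$, $s=15$.

Since $E$ is irreducible, a rational section of a generically finite $\Phi$ would make $\Phi$ birational. So for these types no decomposition of the general form is given by rational functions of its coefficients.

For $n\ge3$ and summands of different orders the classification is not complete. Theorem 3.3 leaves open the types with no summand of order one, whose largest order lies between $2$ and $n-1$ and occurs at most $\Delta(k,n)/2$ times. We expect that none of these is canonical.

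**3.8. Conjecture.** *In a canonical type, every summand has order zero.*
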